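\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\adj}{\operatorname{adj}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\iprod}[2]{\langle #1,#2 \rangle}

\begin{document}
\title{Short Proofs of Two Inequalities for\\ Mixed Discriminants and Volumes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give short proofs of two inequalities of Artstein-Avidan, Florentin and Ostrover, including their equality cases. Both follow by differentiating twice and finding the trace of a product of positive semi-definite matrices. The proof for mixed volumes does not use the hypothesis that one of the bodies is a zonoid, and so it confirms the two-body case of a conjecture of Hug and Schneider.
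\end{abstract}

\section{Introduction and Results}

The inequalities of Aleksandrov and Fenchel bound mixed discriminants $D(A_1,\dots,A_n)$ and mixed volumes $V(K_1,\dots,K_n)$ from below; see~\cite{Sch} for the general theory. This note concerns the two sharp upper bounds which are the main results of Artstein-Avidan, Florentin and Ostrover in~\cite{AFO}. Throughout, $n\ge2$, and $A[i]$ indicates that the argument $A$ is repeated $i$ times. We begin with the bound for matrices.

\begin{thm}\label{Thm-D}
Let $A_1,A_2,A_3$ be positive semi-definite $n\times n$ matrices. Then
\begin{equation}\label{Ineq-D}
D(A_1,A_3[n-1])\,D(A_2,A_3[n-1])\ge\frac{n-1}{n}\,D(A_1,A_2,A_3[n-2])\,D(A_3[n]).
\end{equation}
The two sides agree exactly when $A_1\adj(A_3)A_2=0$, that is, in the following cases: (i) $A_3$ has rank $n$ and $A_1A_3^{-1}A_2=0$; (ii) $A_3$ has rank at most $n-2$; (iii) $A_3$ has rank $n-1$ and its image contains $\im A_1$ or $\im A_2$.
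\end{thm}

In~\cite{AFO}, for invertible $A_3$, the difference of the two sides is identified as a trace by expanding mixed discriminants into sums of minors. The singular equality cases are then deduced from work of Panov~\cite{Pan}. We obtain the same trace by differentiating $\log\det$. Written in terms of the adjugate, it is valid for singular $A_3$ too, and Panov's result is not needed.

The second bound concerns mixed volumes with the Euclidean unit ball $B\subset\R^n$.

\begin{thm}\label{Thm-V}
Let $K,T\subset\R^n$ be non-empty compact convex sets. Then
\begin{equation}\label{Ineq-V}
V(K,B[n-1])\,V(T,B[n-1])\ge\frac{n-1}{n}\,\frac{\kappa_{n-1}^2}{\kappa_n\kappa_{n-2}}\,V(K,T,B[n-2])\,V(B[n]).
\end{equation}
The two sides agree exactly when $K$ and $T$ are contained in mutually orthogonal affine subspaces.
\end{thm}

Theorem~1.2 of~\cite{AFO} is this statement under the additional hypothesis that $T$ is a zonoid. The planar case is due to Betke and Weil~\cite{BW}. The case of two zonoids is due to Hug and Schneider~\cite{HS}, who conjectured that the inequality holds for all convex bodies. We know of no earlier proof in this generality for $n\ge3$.

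The argument in~\cite{AFO} approximates $T$ by sums of segments, projects along a segment, symmetrizes $K$, and compares mixed volumes in dimensions $n$ and $n-1$. For the equality case it also uses the generating measure of $T$. The extension by B\"or\"oczky and Hug~\cite{BH} likewise rests on generating measures, projections and symmetrization. Our proof has none of these steps. Once~\eqref{Ineq-V} is written as a Gaussian integral, it says that a certain convex function $\varphi$ on $[0,1]$ lies above its tangent:
$$\varphi(0)\ge\varphi(1)-\varphi'(1).$$
The equality case is read off from $\varphi''(0)=0$.

The function $\varphi$ is the standard heat-flow interpolation of a covariance. Its use for a pair of convex functions goes back to Hu~\cite{Hu}, whose correlation inequality corresponds to the tangent at $0$; equality in that inequality was studied by Harg\'e~\cite{Har}. Gaussian formulas for intrinsic volumes originate with Sudakov, Chevet and Tsirelson (see~\cite{Che,Vit}). We claim no novelty for these tools, only for their application to~\eqref{Ineq-V}, and we prove what we need of them. From the theory of mixed volumes we use only the classical integral representations~\eqref{Rep-1} and~\eqref{Rep-2}.

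Section~\ref{Sec-D} contains the proof of Theorem~\ref{Thm-D}, and Section~\ref{Sec-V} that of Theorem~\ref{Thm-V}.

\medskip
\noindent{\bf Notations:} Matrices are real, and $M\ge0$ means that $M$ is symmetric and positive semi-definite. The adjugate $\adj(M)$ is the transposed matrix of cofactors. We write $h_K(x)=\max_{y\in K}\iprod{x}{y}$ for the support function of $K$, which is convex and Lipschitz, and $\kappa_j=\pi^{j/2}/\Gamma(1+j/2)$ for the volume of the unit ball of $\R^j$. On $S^{n-1}$, the uniform probability measure, the gradient and the Laplacian are $\sigma$, $\nabla_S$ and $\Delta_S$. Finally, $X$ is a standard Gaussian vector in $\R^n$, and $\E f$ abbreviates $\E f(X)$.

\section{Mixed Discriminants}\label{Sec-D}

The mixed discriminant is the symmetric multilinear form on $n$-tuples of symmetric matrices for which $D(A[n])=\det A$. The following familiar fact is the source of both inequalities.

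\begin{lem}\label{Lem-trace}
If $M,N\ge0$ and $C$ is symmetric, then $\tr(MCNC)\ge0$, with equality if and only if $MCN=0$.
\end{lem}

\begin{proof}
The trace is the sum of the squares of the entries of $M^{1/2}CN^{1/2}$. If it vanishes, so does this matrix, and hence so does $MCN$. The converse is clear.
\end{proof}

\begin{proof}[{\bf Proof of Theorem~\ref{Thm-D}}]
Put $p(s,t)=\det(A_3+sA_1+tA_2)$ and $C=\adj(A_3)$. By multilinearity, $n^2$ times the difference of the two sides of~\eqref{Ineq-D} is the value of $p_sp_t-p\,p_{st}$ at $s=t=0$. Suppose first that $A_3$ is invertible. Then $C=\det(A_3)A_3^{-1}$ and $\partial_s\log p=\tr\big(A_1(A_3+sA_1+tA_2)^{-1}\big)$, so at $s=t=0$,
$$p_sp_t-p\,p_{st}=-p^2\,\partial_t\partial_s\log p=\tr(A_1CA_2C).$$
By continuity the outer terms agree for singular $A_3$ as well. Lemma~\ref{Lem-trace} now gives~\eqref{Ineq-D}, with equality if and only if $A_1CA_2=0$.

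If $A_3$ has rank $n$, this condition is (i). If the rank is at most $n-2$, then $C=0$. If the rank is $n-1$, then $C=vv^{\top}$ for a vector $v$ spanning $\ker A_3$. In that case $A_1CA_2=(A_1v)(A_2v)^{\top}$ vanishes if and only if $A_iv=0$ for some $i\in\{1,2\}$, that is, $\im A_i\subset v^\perp=\im A_3$.
\end{proof}

\section{Mixed Volumes}\label{Sec-V}

The mixed volume is the symmetric function of $n$ compact convex sets which is Minkowski linear in each of them and for which $V(K[n])$ is the volume of $K$. We use the representations
\begin{align}
V(K,B[n-1])&=\kappa_n\int_{S^{n-1}}h_K\,d\sigma,\label{Rep-1}\\
V(K,T,B[n-2])&=\kappa_n\int_{S^{n-1}}\Big(h_Kh_T-\frac{\iprod{\nabla_Sh_K}{\nabla_Sh_T}}{n-1}\Big)\,d\sigma.\label{Rep-2}
\end{align}
See~\cite[\S5.3]{Sch}, where the second is given for smooth bodies with the integrand $h_K(h_T+\frac1{n-1}\Delta_Sh_T)$. Integration by parts gives the form above. This form extends to all compact convex sets by approximation, since under Hausdorff convergence the gradients of the support functions converge boundedly almost everywhere.

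We also use the heat semigroup $P_sf(x)=\E f(x+\sqrt s\,X)$, which preserves convexity and commutes with derivatives. If $f$ is Lipschitz and $s>0$, then $P_sf$ is smooth and $\partial_sP_sf=\frac12\Delta P_sf$. Its spatial derivatives of each positive order are bounded, uniformly for $s$ away from $0$, which justifies the differentiations below. As $s\to0$, we have $P_sf\to f$ uniformly, and $\nabla P_sf=P_s\nabla f\to\nabla f$ boundedly almost everywhere.

\begin{proof}[{\bf Proof of Theorem~\ref{Thm-V}}]
Let $f=h_K$ and $g=h_T$. The function $fg$ is $2$-homogeneous, while $\iprod{\nabla f}{\nabla g}$ is $0$-homogeneous and equals $fg+\iprod{\nabla_Sf}{\nabla_Sg}$ on the sphere. As $\E|X|^2=n$, polar coordinates turn~\eqref{Rep-1} and~\eqref{Rep-2} into
$$\E f=\frac{\E|X|}{\kappa_n}\,V(K,B[n-1]),\qquad
\E\big(fg-\iprod{\nabla f}{\nabla g}\big)=\frac{n-1}{\kappa_n}\,V(K,T,B[n-2]).$$
Since $(\E|X|)^2=2\,\Gamma(\frac{n+1}2)^2/\Gamma(\frac n2)^2=n\kappa_n\kappa_{n-2}/\kappa_{n-1}^2$, inequality~\eqref{Ineq-V} is a positive multiple of
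\begin{equation}\label{Ineq-G}
\E f\;\E g\ge\E(fg)-\E\iprod{\nabla f}{\nabla g}.
\end{equation}

For $0\le t<1$ consider the smooth convex functions $F=P_{1-t}f$ and $G=P_{1-t}g$, and set $\varphi(t)=P_t(FG)(0)$. By the heat equation,
$$\varphi'(t)=\tfrac12P_t\big(\Delta(FG)-F\Delta G-G\Delta F\big)(0)=P_t\big(\iprod{\nabla F}{\nabla G}\big)(0).$$
The same computation for each pair $\partial_iF,\partial_iG$, followed by Lemma~\ref{Lem-trace} with $C=I$, gives
$$\varphi''(t)=P_t\big(\tr(\nabla^2F\,\nabla^2G)\big)(0)\ge0.$$
Thus $\varphi(t)-t\varphi'(t)$, whose derivative is $-t\varphi''(t)$, is non-increasing. Its value at $0$ is the left side of~\eqref{Ineq-G}, and its limit as $t\to1$ is the right side. This proves the inequality.

Suppose that equality holds. Then $\varphi''$ vanishes on $(0,1)$, and by continuity at $0$. But $\varphi''(0)=\tr(MN)$, where $M=\nabla^2P_1f(0)\ge0$ and $N=\nabla^2P_1g(0)\ge0$. By Lemma~\ref{Lem-trace} we get $MN=0$, that is, $\im M\perp\im N$. Now let $u\in\ker M$. For $0<s<1$,
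$$0=\iprod{Mu}{u}=P_{1-s}\big(\partial_u^2P_sf\big)(0),$$
so the continuous non-negative function $\partial_u^2P_sf$ vanishes identically. Hence $P_sf$, and in the limit $f$, is affine on the line $\R u$. This says that $h_K(u)+h_K(-u)=0$, or $u\perp K-K$. Therefore $K-K\subset(\ker M)^\perp=\im M$. Likewise $T-T\subset\im N$, so $K$ and $T$ lie in orthogonal affine subspaces.

Conversely, if they do, translate them into orthogonal linear subspaces. Then $f(X)$ and $g(X)$ are independent and $\iprod{\nabla f}{\nabla g}=0$ almost everywhere, so~\eqref{Ineq-G} is an equality.
\end{proof}

\begin{rem}
Conjecture~3.3 of~\cite{AFO} restates inequality~\eqref{Ineq-V}, for arbitrary $K$ and $T$, in terms of the spherical harmonic coefficients of $h_K$ and $h_T$. It therefore follows from Theorem~\ref{Thm-V}.
\end{rem}

\begin{rem}
For $n=2$, Theorem~\ref{Thm-V} is the Betke--Weil inequality $8V(K,T)\le L(K)L(T)$, where $L$ denotes the perimeter. In~\cite[Proposition~5.3]{AFO} this case receives a separate proof, based on a comparison of perimeter and circumradius.
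\end{rem}

\begin{thebibliography}{99}

\bibitem{AFO} S. Artstein-Avidan, D. Florentin, Y. Ostrover, {\it Remarks about mixed discriminants and volumes}, Commun. Contemp. Math. 16 (2014); arXiv:1306.1315.

\bibitem{BW} U. Betke, W. Weil, {\it Isoperimetric inequalities for the mixed area of plane convex sets}, Arch. Math. 57 (1991), 501--507.

\bibitem{BH} K. J. B\"or\"oczky, D. Hug, {\it Reverse Alexandrov--Fenchel inequalities for zonoids}, arXiv:2106.13143.

\bibitem{Che} S. Chevet, {\it Processus gaussiens et volumes mixtes}, Z. Wahrsch. Verw. Gebiete 36 (1976), 47--65.

\bibitem{Har} G. Harg\'e, {\it Characterization of equality in the correlation inequality for convex functions, the U-conjecture}, Ann. Inst. H. Poincar\'e Probab. Statist. 41 (2005), 753--765.

\bibitem{Hu} Y. Hu, {\it It\^o--Wiener chaos expansion with exact residual and correlation, variance inequalities}, J. Theoret. Probab. 10 (1997), 835--848.

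\bibitem{HS} D. Hug, R. Schneider, {\it Reverse inequalities for zonoids and their application}, Adv. Math. 228 (2011), 2634--2646.

\bibitem{Pan} A. A. Panov, {\it On some properties of mixed discriminants}, Mat. Sb. 128 (1985), 291--305.

\bibitem{Sch} R. Schneider, {\it Convex Bodies: The Brunn--Minkowski Theory}, Cambridge University Press, 1993.

\bibitem{Vit} R. A. Vitale, {\it Convex bodies and Gaussian processes}, Image Anal. Stereol. 29 (2010), 13--18.

\end{thebibliography}

\end{document}
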